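\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
{\theoremstyle{definition}\newtheorem{defn}{Definition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{Braid ordering, knot genus and slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal Euler characteristic of a closed $n$-braid with a given exponent sum and a given Dehornoy floor $k\geq 2$. We then bound the slice genus using the fractional Dehn twist coefficient together with its denominator. It follows that if an $n$-braid, $n\geq 3$, closes to a knot $K$, then its Dehornoy floor and its twist coefficient are at most $2g_{4}(K)+n-2$. This is sharp, and answers a question of Hubbard, Kawamuro, Kose, Martin, Plamenevskaya, Raoux, Truong and Turner.
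\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $n\geq 3$, and we work in the braid group
\[
B_{n}=\left\langle \sigma_{1},\ldots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_{i}\sigma_{j}=\sigma_{j}\sigma_{i} & |i-j|\geq 2\\
\sigma_{i}\sigma_{j}\sigma_{i}=\sigma_{j}\sigma_{i}\sigma_{j} & |i-j|=1
\end{array}\right.\right\rangle .
\]
A braid is $\sigma_{i}$-{\it positive} if it is a word in $\sigma_{i},\sigma_{i+1}^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$ in which $\sigma_{i}$ occurs. In the {\it Dehornoy ordering}, $\beta<_{D}\beta'$ means that $\beta^{-1}\beta'$ is $\sigma_{i}$-positive for some $i$ \cite{ddrw}. Put $\delta=\sigma_{1}\cdots\sigma_{n-1}$, so that $\Delta^{2}=\delta^{n}$ is the full twist.

\begin{defn}
The {\it Dehornoy floor} $[\beta]_{D}$ is the least integer $m\geq 0$ with $\Delta^{-2m-2}<_{D}\beta<_{D}\Delta^{2m+2}$. The {\it fractional Dehn twist coefficient} is the rational number $c(\beta)=\pm\lim_{N\to\infty}[\beta^{N}]_{D}/N$, where the sign is that of $\beta$ in the ordering.
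\end{defn}

We write $e(\beta)$ for the exponent sum. For a link $L$, let $\chi(L)$ (resp. $\chi_{4}(L)$) be the maximal Euler characteristic of a smooth oriented surface without closed components in $S^{3}$ (resp. $B^{4}$) bounded by $L$. Ito \cite{i} proved that
\[ [\beta]_{D}<\frac{3}{2}-\frac{2\chi(\widehat{\beta})}{n+2}. \]
Since $[\beta]_{D}\leq|c(\beta)|$, later work is phrased in terms of $c$. The best bounds we know of are
\begin{equation}\label{eq:known}
n-\chi(\widehat{\beta})\geq n|c(\beta)| \qquad\text{and}\qquad n-\chi_{4}(\widehat{\beta})\geq|c(\beta)|.
\end{equation}
The first, for $\chi(\widehat{\beta})<0$, is due to Ito and Kawamuro \cite[Section 7]{ik2}, and the second to Feller \cite[Theorem 3]{fe}. We improve both. For Seifert surfaces we obtain the following.

\begin{thm}\label{thm:three}
Let $\beta\in B_{n}$.
\begin{enumerate}
\item If $|c(\beta)|\geq 1$, then $n-\chi(\widehat{\beta})\geq n|c(\beta)|+|e(\beta)-nc(\beta)|$.
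\item If $[\beta]_{D}=k\geq 2$ and $\beta>_{D}1$, then
\[ n-\chi(\widehat{\beta})\geq nk+1+|e(\beta)-nk-1|. \]
Equality is attained for every $n\geq3$, every $k\geq2$ and every value of $e(\beta)$.
\end{enumerate}
\end{thm}

For $\beta<_{D}1$, apply (2) to $\beta^{-1}$.

\begin{cor}\label{c1}
If the closure of $\beta\in B_{n}$ is a knot $K$, then
\[ [\beta]_{D}\leq 1+\frac{2g(K)-2}{n}. \]
Equality is attained for every positive value of the floor coprime to $n-1$.
\end{cor}

Our main result concerns the slice genus. The coefficient of $|c(\beta)|$ in Feller's inequality cannot be raised in general \cite{h,fe}. We show that it can be raised once the denominator of $c(\beta)$ is taken into account.

\begin{thm}\label{thm:four}
Let $\beta\in B_{n}$ and write $c(\beta)=p/q$ in lowest terms, $q>0$. For every integer $s$ with $1\leq s\leq\min\{q,n/2\}$,
\[ n-\chi_{4}(\widehat{\beta})\geq s|c(\beta)|+|e(\beta)-sc(\beta)|. \]
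In particular, $|p|\leq n-\chi_{4}(\widehat{\beta})$ if $q\leq n/2$.
\end{thm}

\begin{cor}\label{c2}
If the closure of $\beta\in B_{n}$ is a knot $K$, then
\[ [\beta]_{D}\leq|c(\beta)|\leq 2g_{4}(K)+n-2. \]
\end{cor}

Hubbard et al., looking for a slice version of Ito's theorem, proved this bound for quasipositive braids, showed that it is sharp for every $n$, and asked whether it always holds \cite[Question 1.6]{h}. Feller's inequality settled a weaker form of their question and gives $2g_{4}(K)+n-1$. Corollary \ref{c2} answers the question in its sharp form.

Theorem \ref{thm:three} is a short refinement of the braid foliation arguments of \cite{i,ik2}. Theorem \ref{thm:four} needs a new computation of the homogenized Upsilon invariant, beyond the range $t\leq\frac{2}{n-1}$ treated by Feller and Hubbard \cite{fh}.

\section{Preliminaries}

In this section we collect the known results that we use.

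\subsection{The Dehornoy floor and the action on the line}

Let $D$ be a disc with a set $\bz$ of $n$ punctures, and give $D\setminus\bz$ a hyperbolic metric with cusps and geodesic boundary. Its universal cover compactifies to a closed disc. Fix a lift $\widetilde{\partial}$ of $\partial D$. Removing the closure of $\widetilde{\partial}$ from the boundary circle leaves a line, on which $B_{n}$ acts through the lifts that fix $\widetilde{\partial}$ pointwise. We identify the line with $\R$ so that $\Delta^{2}$ acts by $x\mapsto x+1$. This is also the action of a generator of the deck transformations preserving $\widetilde{\partial}$. An essential arc starting on $\partial D$, once lifted to start on $\widetilde{\partial}$, has an {\it end} in $\R$. Let $x_{0}$ be the end of the straight arc from a base point of $\partial D$ to the first puncture. The ends of the simple arcs from $\partial D$ to punctures form the orbit $B_{n}x_{0}$.

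\begin{prop}[\cite{ddrw},\cite{ma},\cite{sw}]\label{prop:order}
\mbox{}
\begin{enumerate}
\item $c(\beta)$ is the translation number of $\beta$ on $\R$, and $[\beta^{-1}]_{D}=[\beta]_{D}\leq|c(\beta)|$.
\item The generators $\sigma_{2},\ldots,\sigma_{n-1}$ fix $x_{0}$, and $\beta(x_{0})>x_{0}$ if and only if $\beta$ is $\sigma_{1}$-positive.
\item If $\beta\neq 1$ is quasipositive, that is, a product of conjugates of $\sigma_{1}$, then $\beta>_{D}1$.
\end{enumerate}
\end{prop}

We use the Nielsen-Thurston classification only for the piece adjacent to $\partial D$, in the following form.

\begin{prop}[see \cite{cb},\cite{hkm},\cite{ma}]\label{prop:nt}
Let $q$ be the denominator of $c(\beta)$. There is a family of at least two disjoint discs in $D$, called holes, which are permuted by $\beta$, each contain a puncture, and together contain $\bz$. There is a multiple $M>0$ of $q$ such that $\beta_{*}=\Delta^{-2Mc(\beta)}\beta^{M}$ is pure and one of the following holds.
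\begin{enumerate}
\item[(P)] $\beta$ is periodic outside the holes. The holes fall into orbits of length $q$, apart from at most one invariant hole, and $\beta_{*}$ is supported in the holes.
\item[(A)] $\beta$ is pseudo-Anosov outside the holes, with $r$ prongs at $\partial D$, where $q$ divides $r$ and $r\leq n-2$. The fixed points of $\beta_{*}$ on $\R$ are
\[ \cdots<\xi_{1}^{-}<\xi_{1}^{+}<\xi_{2}^{-}<\xi_{2}^{+}<\cdots,\qquad \xi^{\pm}_{i+r}=\xi^{\pm}_{i}+1, \]
with $\xi_{i}^{-}$ repelling and $\xi_{i}^{+}$ attracting. For each sign, $\xi_{1}^{\pm},\ldots,\xi_{r}^{\pm}$ are the ends of the $r$ separatrices of one invariant foliation that start on $\partial D$. These are disjoint simple rays, each meeting every arc transverse to that foliation. The geodesic rays in $D\setminus\bz$ with ends $\xi_{1}^{-}$ and $\xi_{1}^{+}$ cross each other transversely.
\end{enumerate}
\end{prop}

\subsection{Braid foliation theory}\label{sec:fol}

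See \cite{bf,ik1,ik2} for this subsection. The link $L=\widehat{\beta}$ bounds a surface $F$ with $\chi(F)=\chi(L)$ in the following position. It meets the braid axis transversely in finitely many {\it vertices}, and it is tangent to the disc fibers only at finitely many saddles, lying in distinct fibers. In a regular fiber, each leaf is an arc from a positive vertex either to $L$ or to a negative vertex, and an arc of the second kind has points of $L$ on both sides. Let $v_{\pm}$ and $h_{\pm}$ be the numbers of vertices and saddles of each sign. Then
\[ n=v_{+}-v_{-},\qquad e(\beta)=h_{+}-h_{-},\qquad \chi(L)=v_{+}+v_{-}-h_{+}-h_{-}, \]
so that
\begin{equation}\label{eq:count}
n-\chi(L)+e(\beta)=2(h_{+}-v_{-}).
\end{equation}

The leaves form a movie of arc systems in $D$, whose last frame is the image of the first under a conjugate of $\beta$. At a saddle, two leaves exchange their terminal points. The two old and the two new leaves can be drawn with disjoint interiors, along the four corners of the singular leaf. The ends in $\R$ of these two leaves weakly increase at a positive saddle and weakly decrease at a negative one.

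If $v_{-}=0$, then $\beta$ is conjugate to a word with $h_{+}$ positive and $h_{-}$ negative letters in the {\it band generators}
\[ a_{i,j}=(\sigma_{i}\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_{i}\cdots\sigma_{j-2})^{-1},\qquad 1\leq i<j\leq n. \]
Conversely, a word of length $l$ in the $a_{i,j}^{\pm1}$ gives a spanning surface of Euler characteristic $n-l$.

\subsection{The homogenized Upsilon invariant}

Put $\|\beta\|=n-\chi_{4}(\widehat{\beta})$. This is conjugation invariant. It is also subadditive, because $n$ bands turn the split union of $\widehat{\beta}$ and $\widehat{\beta'}$ into $\widehat{\beta\beta'}$. The slice-Bennequin inequality \cite{ru} says that
\begin{equation}\label{eq:ben}
|e(\beta)|\leq\|\beta\|\leq n-\chi(\widehat{\beta}).
\end{equation}
The knot invariant $\Upsilon_{K}(t)$ of \cite{oss} satisfies $|\Upsilon_{K}(t)|\leq tg_{4}(K)$ for $0\leq t\leq1$. Let $\widetilde{\Upsilon}_{\beta}(t)=\lim_{N\to\infty}\Upsilon_{K_{N}}(t)/N$, where $K_{N}$ is a knot obtained by closing $\beta^{N}$ followed by at most $n-1$ generators. For an integer $1\leq s\leq n/2$, we put
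\[ c_{s}(\beta)=\frac{e(\beta)}{2}+\frac{\widetilde{\Upsilon}_{\beta}(t)}{t},\qquad t=\frac{2}{n-s}. \]

\begin{prop}[\cite{fk},\cite{fh},\cite{fe}]\label{prop:ups}
\mbox{}
\begin{enumerate}
\item $c_{s}$ is conjugation invariant and additive on commuting braids.
\item $c_{s}$ vanishes on braids supported in a disc with at most $n-s$ punctures.
\item $c_{1}=c$, and $c_{s}(\Delta^{2})=s$.
\item $|c_{s}(\beta)|+|e(\beta)-c_{s}(\beta)|\leq\|\beta\|$.
\end{enumerate}
\end{prop}

Parts (1) and (2) are in \cite[Section 3]{fh}, and $c_{1}=c$ is \cite[Theorem 1.3]{fh}. The value on $\Delta^{2}$ comes from $\widetilde{\Upsilon}_{\Delta^{2}}=\Upsilon_{T_{n,n+1}}$, which equals $-\frac{t}{2}n(n-1)+nt-2$ on $[\frac2n,\frac4n]$ by \cite[Proposition 6.3]{oss}. For (4), note that $2g_{4}(K_{N})\leq N\|\beta\|$. Hence $|2c_{s}(\beta)-e(\beta)|\leq\|\beta\|$, and we combine this with (\ref{eq:ben}).

\subsection{Heegaard diagrams on the sphere}\label{sec:hf}

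Let $S=D\cup D^{*}$ be the double of $D$, and let $\bw=\{w_{1},\ldots,w_{n}\}\subset D^{*}$ be the copy of $\bz$. Braids act on $S$ by diffeomorphisms which are the identity on $D^{*}$. A {\it system} is a family of $n-1$ disjoint circles in $S\setminus\bw$ with one point of $\bw$ in each complementary component. A collection of systems is {\it admissible} if every nonzero periodic domain missing $\bw$ has multiplicities of both signs.

For an admissible pair, let $CF(\ba,\ba')$ be the Floer complex $CF^{-}(S,\ba,\ba',\bw)$ of \cite{os} with all variables set equal to $1$. It is a finite-dimensional complex over $\F$ with nonzero homology, and its differential counts all holomorphic discs of Maslov index $\mu=1$. For a real function $\gr$ on its generators, put
\[ \ell(\gr)=\max_{\zeta}\ \min\{\gr(\bx)\mid \bx\text{ appears in }\zeta\}, \]
where $\zeta$ runs over the cycles that are not boundaries. We need four standard facts.

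\begin{enumerate}
\item[(H1)] Holomorphic polygons have non-negative domains. An embedded bigon with convex corners, disjoint from the other coordinates of a generator, has index one and contributes $1$ to the differential. Adding a complementary component of a system to a domain raises $\mu$ by $2$ \cite{os}.

\item[(H2)] Any two systems are related by isotopies and handleslides in $S\setminus\bw$, since each can be slid to small circles around $w_{2},\ldots,w_{n}$. Thus, for an admissible triple, counting holomorphic triangles of index zero against a top degree cycle of $CF^{-}(\bg,\ba)$ gives a homotopy equivalence $CF(\ba,\ba')\to CF(\bg,\ba')$. The same holds in the second variable \cite[Section 4]{z1}.

\item[(H3)] Suppose that $(S,\ba,\ba',\bw,\bz)$ represents a knot $J$. Let $\gr_{\bw},\gr_{\bz}$ be the two Maslov gradings and $\gr_{t}=(1-\frac t2)\gr_{\bw}+\frac t2\gr_{\bz}$. Then $|\ell(\gr_{t})-\Upsilon_{J}(t)|$ is bounded in terms of $n$. Indeed, over $\F[U,V]$ the complex is homotopy equivalent to $2^{n-1}$ copies of the doubly pointed complex, with fixed grading shifts \cite[Proposition 5.3]{z2}. For the doubly pointed complex, $\ell(\gr_{t})$ is the top degree of a homogeneous non-torsion class in the $t$-modified homology, which is the definition of $\Upsilon_{J}(t)$ in \cite{oss}.

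\item[(H4)] Let $P$ be a domain from $x$ to $y$ for a pair of single curves on $S$, and let $n_{x},n_{y}$ be its average multiplicities at these points. Then the Euler measure of $P$ is $\mathrm{eu}(P)=n_{x}+n_{y}$. This follows by comparing the index formulas $\mu=\mathrm{eu}+n_{x}+n_{y}$ of \cite{li} and $\mu=2(n_{x}+n_{y})$ of \cite{srs}.
\end{enumerate}

\section{Proof of theorem \ref{thm:three}}

The following lemma is a form of the averaged estimate of Ito and Kawamuro \cite[Section 5]{ik2}. We include a direct proof.

\begin{lem}\label{lem:count}
For the surface $F$ of section \ref{sec:fol}, we have $h_{+}\geq v_{+}c(\beta)$.
\end{lem}

\begin{proof}
Take $v_{+}$ consecutive lifts of the positive vertices to $\widetilde{\partial}$, and let $y_{1},\ldots,y_{v_{+}}$ be the ends of the leaves starting there. Suppose a saddle replaces $y_{i},y_{j}$, where $i<j$, by $y'_{i},y'_{j}$. The four arcs have disjoint interiors, so $y'_{i}\leq y_{j}$ and $y'_{j}\leq y_{i}+1$. Thus $\sum y_{i}$ increases by at most $1$ at a positive saddle. It does not increase at a negative one. After conjugating $\beta$, running the movie $N$ times gives $\sum_{i}(\beta^{N}(y_{i})-y_{i})\leq Nh_{+}$. Divide by $N$ and let $N\to\infty$.
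\end{proof}

\begin{proof}[Proof of theorem \ref{thm:three}]
If $h_{+}-v_{-}\geq m$, then (\ref{eq:count}) and (\ref{eq:ben}) give
\[ n-\chi(\widehat{\beta})\geq\max\{2m-e(\beta),e(\beta)\}=m+|e(\beta)-m|. \]
So it suffices to bound $h_{+}-v_{-}$. Inverting $\beta$ if necessary, assume $c(\beta)\geq1$. By lemma \ref{lem:count},
\[ h_{+}-v_{-}\geq nc(\beta)+v_{-}(c(\beta)-1). \]
This proves (1). In (2) we have $c(\beta)\geq k\geq2$, so $h_{+}-v_{-}\geq nk+1$ if $v_{-}>0$.

Suppose $v_{-}=0$; compare \cite[Proposition 1]{i} for this case. We have $a_{1,j}^{-1}\delta=\sigma_{1}\cdots\sigma_{j-2}\sigma_{j}\cdots\sigma_{n-1}$ and $a_{i,j}=\delta^{i-1}a_{1,j-i+1}\delta^{1-i}$. Hence $a^{-1}\delta$ is quasipositive for every band generator $a$. The identities
\[ (au)^{-1}\delta^{h+1}=u^{-1}(a^{-1}\delta)u\cdot u^{-1}\delta^{h},\qquad (a^{-1}u)^{-1}\delta^{h}=u^{-1}au\cdot u^{-1}\delta^{h} \]
show by induction that $u^{-1}\delta^{h}$ is quasipositive whenever $u$ is a band word with at most $h$ positive letters. If $h_{+}\leq nk$, then $\beta^{-1}\Delta^{2k}$ is therefore quasipositive, with exponent sum at least $nk(n-2)>0$. By proposition \ref{prop:order}(3), $1<_{D}\beta<_{D}\Delta^{2k}$, contradicting $[\beta]_{D}=k$. Thus $h_{+}\geq nk+1$, and the inequality in (2) follows.

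For equality, let $k\geq1$, $j\in\mathbb{Z}$ and
\[ \beta_{k,j}=\Delta^{2k}\sigma_{1}(\delta^{-1}\sigma_{1})^{nk}\sigma_{2}^{j}=\sigma_{1}\Big(\prod_{i=1}^{nk}\delta^{-i}\sigma_{1}\delta^{i}\Big)\sigma_{2}^{j}. \]
Since $\delta^{-1}\sigma_{1}=\sigma_{n-1}^{-1}\cdots\sigma_{2}^{-1}$, both $\Delta^{-2k}\beta_{k,j}$ and $\beta_{k,j}^{-1}\Delta^{2k+2}$ are $\sigma_{1}$-positive. So $[\beta_{k,j}]_{D}=k$. Each $\delta^{-i}\sigma_{1}\delta^{i}$ is one of $\sigma_{1},\ldots,\sigma_{n-1},a_{1,n}$. Hence $e(\beta_{k,j})=nk+1+j$ and $n-\chi(\widehat{\beta_{k,j}})\leq nk+1+|j|$, as required.
\end{proof}

\begin{proof}[Proof of corollary \ref{c1}]
Let $k=[\beta]_{D}$. The case $k=0$ is trivial. If $k=1$, part (1) of the theorem gives $\chi(K)\leq0$, so $g(K)\geq1$. If $k\geq2$, use part (2). When $k$ is coprime to $n-1$, the braid $(\delta^{-1}\sigma_{1})^{nk}$ permutes the last $n-1$ strands in one cycle. Then $\beta_{k,0}$ closes to a knot and gives equality.
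\end{proof}

\section{Proof of theorem \ref{thm:four}}

By proposition \ref{prop:ups}(4), it is enough to show that $c_{s}(\beta)=sc(\beta)$. We first compute $\Upsilon$, up to a bounded error, for braids that keep two families of arcs in alternating position. We then find such families from the prongs at $\partial D$.

An $s$-{\it star} is a union of $s$ disjoint simple arcs, its {\it arms}, each running from a {\it foot} on $\partial D$ to a puncture. Two $s$-stars {\it alternate} if they share no foot and no puncture, their feet alternate along $\partial D$, and the ends in $\R$ of all their lifted arms come in the same order as the initial points on $\widetilde{\partial}$.

\begin{lem}\label{lem:key}
Let $2\leq s\leq n/2$ and $t=\frac{2}{n-s}$, and let $A,A'$ be alternating $s$-stars. There is a constant $C$ such that
\[ \Big|\Upsilon_{\widehat{f\delta}}(t)+\frac{t}{2}e(f)\Big|\leq C \]
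for every pure braid $f$ for which $A$ and $f(A')$ alternate.
\end{lem}

We regard the weights of the base points as an area, and change the Heegaard curves to other curves that divide this area equally. This idea comes from the theory of link spectral invariants \cite{ps,chmss}. The curve $\gamma_{1}$ below plays the part of the equator in \cite{ep}.

\begin{proof}
The proof has five steps. In the first three we replace a diagram of the knot by one in which $f$ moves only a single curve. In the last two we compute in the new diagram. We write $O(1)$ for quantities bounded independently of $f$.

\medskip
\textbf{Step 1: Weights and the diagram of the knot}
\medskip

A {\it weight} for a collection of systems is a finitely supported non-negative measure $\nu$, missing the curves, which gives mass $2$ to each complementary component of each system. For a Whitney polygon $\phi$, let $\nu(\phi)$ be the integral of its domain. As $S$ is a sphere, polygons exist with any given corners, and two with the same corners differ by a combination of complementary components. By (H1), $\mu(\phi)-\nu(\phi)$ depends only on the corners. So a base generator $\bx_{0}$ determines a function
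\[ \gr_{\nu}(\bx)=\mu(\phi)-\nu(\phi),\qquad \phi\in\pi_{2}(\bx,\bx_{0}). \]
We write $\ell_{\nu}(\cdot,\cdot)$ for the number $\ell(\gr_{\nu})$ of a pair of systems.

Let $\ba$ consist of the doubles of $n-1$ disjoint arcs separating the punctures. Perturb it so that each curve meets the original once in $D$ and once in $D^{*}$, and apply $\delta$ to obtain $\ba'$. Let $\bx_{0}$ be the generator lying in $D^{*}$. With the appropriate orientations, $(S,\ba,f\ba',\bw,\bz)$ is the diagram of \cite[Section 3]{bvv} for the mirror image of the knot $\widehat{f\delta}$, and $\bx_{0}$ represents the transverse invariant defined there. By \cite{bvv}, this invariant agrees with the nonzero class $\theta$ of \cite{ost}, whose Maslov and Alexander gradings are $sl+1$ and $\frac12(sl+1)$. Here $sl+1=e(f\delta)-n+1=e(f)$. In our labelling, where $\bw$ lies in the half fixed by $f$, this says that
\[ \gr_{\bw}(\bx_{0})=0,\qquad \gr_{\bz}(\bx_{0})=e(f). \]

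Near each $w_{i}$ choose $n-s-1$ further points, joined to $w_{i}$ by short disjoint paths missing $\ba\cup\ba'$. Let $X$ consist of these points and $\bz$, and let $\nu$ give mass $t$ to each point of $X$. Since $(n-s-1)t=2-t$, this is a weight, and $\nu(\phi)=tn_{\bz}(\phi)+(2-t)n_{\bw}(\phi)$ for every Whitney disc of $(\ba,f\ba')$. Hence $\gr_{t}=\gr_{\nu}+\frac t2e(f)$. Mirroring changes the sign of $\Upsilon$, so (H3) gives
\begin{equation}\label{eq:step1}
\ell_{\nu}(\ba,f\ba')=-\Upsilon_{\widehat{f\delta}}(t)-\frac t2e(f)+O(1).
\end{equation}

\medskip
\textbf{Step 2: Systems adapted to the stars}
\medskip

Thicken the arms of $A$ to narrow strips, each containing its puncture, and join them inside $D^{*}$ to form a disc $E_{1}$. Form $E'_{1}$ from $A'$ in the same way. Since the feet alternate, we can do this so that $Q=E_{1}\cap E'_{1}\cap D^{*}$ is a $2s$-gon with one strip leaving each side. Choose disjoint discs $E_{2},\ldots,E_{n-1}$ inside $Q$. After a diffeomorphism of $D^{*}$ fixing its boundary, we may assume the following.
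\begin{itemize}
\item $w_{1}$ lies outside $E_{1}\cup E'_{1}$.
\item For $j\geq2$, the disc $E_{j}$ contains $w_{j+1}$ and $n-s$ points of $X$.
\item The rest of $Q$ contains $w_{2}$ and the remaining points of $X\cap D^{*}$.
\end{itemize}
The number of these remaining points is $n(n-s-1)-(n-2)(n-s)=n-2s\geq0$. For $j\geq2$, let $E'_{j}$ be a small translate of $E_{j}$. Then $E_{j}\setminus E'_{j}$ and $E'_{j}\setminus E_{j}$ are two {\it thin bigons}, free of marked points.

Put $\gamma_{j}=\partial E_{j}$ and $\gamma'_{j}=\partial E'_{j}$. These form systems $\bg,\bg'$. Each of their complementary components contains $n-s$ points of $X$, so $\nu$ is a weight for them. Fix a base generator $\by_{0}$ of $(\bg,\bg')$ whose first coordinate is a vertex of $Q$. It lies in $D^{*}$, so it is also a generator of $(\bg,f\bg')$.

The periodic domains of $(\bg,f\bg')$ are the sums $\sum k_{j}(E_{j}-fE'_{j})$. If $k_{1}\neq0$, such a sum takes both signs at the punctures of the stars. If $k_{1}=0$ and the sum is nonzero, it takes both signs on thin bigons. So this pair is admissible.

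Now make two finger moves on each curve of $\ba$ and of $\ba'$, one into each adjacent complementary component of its system. Extend them until their tips, kept disjoint, border the region containing the point of $\bw$ in that component. We avoid $X$, $\bx_{0}$ and the short paths, so (\ref{eq:step1}) still holds. If one of these curves has coefficient $k$ in the boundary of a periodic domain, the two tips have multiplicities $k$ and $-k$. The tips lie in $D^{*}$ and are not affected by $f$. Hence the quadruple $(\bg,\ba,f\ba',f\bg')$ is admissible for every $f$. From now on the four systems $\ba,\ba',\bg,\bg'$ are fixed and in general position.

\medskip
\textbf{Step 3: Comparing the two diagrams}
\medskip

We show that
\begin{equation}\label{eq:step3}
\ell_{\nu}(\ba,f\ba')=\ell_{\nu}(\bg,f\bg')+O(1).
\end{equation}
For generators $\mathbf{u}$ of $(\bg,\ba)$ and $\mathbf{u}'$ of $(\ba',\bg')$, let $\kappa(\mathbf{u},\mathbf{u}')$ be the value of $\mu-\nu$ on quadrilaterals of $(\bg,\ba,f\ba',f\bg')$ with corners $\mathbf{u},\bx_{0},f\mathbf{u}',\by_{0}$.

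This number does not depend on $f$. To see this, take such a quadrilateral for the identity, and drag it along an isotopy from the identity to $f$ which is supported in $D$ and is allowed to move $\bz$. The corners stay transverse, so $\mu$ is unchanged. The part of the boundary on $\ba'\cup\bg'$ is a $1$-chain $\lambda$ with endpoints in $D^{*}$. Close it up inside $D^{*}$, and let $R$ be a $2$-chain bounded by the result. The domain changes by the chain swept out by $\lambda$. This chain is $fR-R$, since both have boundary $f\lambda-\lambda$ and vanish on $D^{*}$. As $f$ preserves $\nu$, we have $\nu(fR-R)=0$.

Compose the homotopy equivalences of (H2),
\[ CF(\ba,f\ba')\to CF(\bg,f\ba')\to CF(\bg,f\bg'). \]
If $\by$ appears in the image of $\bx$, then two holomorphic triangles join to a quadrilateral $\psi$ with corners $\mathbf{u},\bx,f\mathbf{u}',\by$, for some $\mathbf{u},\mathbf{u}'$. It has $\mu(\psi)=0$ and $\nu(\psi)\geq0$. Therefore
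\[ 0\geq\mu(\psi)-\nu(\psi)=\kappa(\mathbf{u},\mathbf{u}')+\gr_{\nu}(\bx)-\gr_{\nu}(\by). \]
It follows that $\ell_{\nu}(\bg,f\bg')\geq\ell_{\nu}(\ba,f\ba')+\min\kappa$, where the minimum is over a fixed finite set. Exchanging $(\ba,\ba')$ with $(\bg,\bg')$ gives the opposite bound, and proves (\ref{eq:step3}).

\medskip
\textbf{Step 4: Domains bounded by $\gamma_{1}$ and $f\gamma'_{1}$}
\medskip

We are free to choose the diffeomorphism representing $f$. Choose it so that $A$ and $f(A')$ meet as their geodesic representatives with the same feet do, and so that the strips of $E_{1}$ and $fE'_{1}$ meet in one square at each crossing. The curves $\gamma_{1}$ and $f\gamma'_{1}$ cut $S$ into the following discs: the polygon $Q$; the crossing squares; rectangles along the strips; a bigon at the tip of each strip, containing its puncture; and the {\it outer regions}, which lie outside $E_{1}\cup fE'_{1}$.

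Every bigon region contains a point of $\bz$. Since $s\geq2$, we need only check the outer ones. A side of an outer bigon cannot run around a tip, for then its corners would be joined by two edges of the other curve, whereas that curve has at least $2s\geq4$ edges. So an outer bigon comes from a bigon between two arms, or from a triangle between two arms and $\partial D$. If it had no puncture, it would lift to the universal cover. A bigon of geodesics is impossible there. A triangle is also impossible, because lifted arms starting on $\widetilde{\partial}$ do not cross when the stars alternate.

Cut a strip along one of the edges that cross it, and keep the part containing its puncture. We call the result an {\it arm bigon}. There is one for each side of $Q$ and one for each side of each crossing square.

\medskip
\noindent{\it Claim.} Let $P\neq0$ be a non-negative domain from $x$ to $y$ for the pair $(\gamma_{1},f\gamma'_{1})$. Then $n_{\bz}(P)\geq1$. If $n_{\bz}(P)=1$ and $P$ vanishes on $Q$ and on all outer regions, then $P$ is an arm bigon.
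\medskip

If $x\neq y$, then $P$ is nonzero near $x$. If $x=y$, then $P$ is a combination of $S$, $E_{1}$ and $fE'_{1}$, and again it is nonzero near $x$. So $\mathrm{eu}(P)>0$ by (H4). Only bigon regions have positive Euler measure, so $P$ covers a point of $\bz$.

For the second statement, consider the alternating sum of the four multiplicities around an intersection point. It is $\pm1$ at $x$ and $y$ if $x\neq y$, and it is zero in all other cases. At a crossing, let $k$ be the multiplicity of the square. Let $a^{\pm}$ and $b^{\pm}$ be the multiplicities of the adjacent pieces of the two strips, with $+$ on the side of the puncture. The four sums at this crossing are
\[ k-a^{+}-b^{+},\quad k-a^{+}-b^{-},\quad k-a^{-}-b^{+},\quad k-a^{-}-b^{-}. \]
It cannot happen that exactly one of them is nonzero. If all vanish, then $a^{+}=a^{-}$, $b^{+}=b^{-}$ and $k=a^{+}+b^{+}$, so each strip keeps its multiplicity through the crossing. At a vertex of $Q$, a vanishing sum means that both adjacent strips start with multiplicity zero.

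Since $P\neq0$, it follows that $x\neq y$, and that both are vertices of $Q$ or both are corners of one square. In the first case the multiplicity is constant along each strip, and $n_{\bz}(P)=1$ makes $P$ a single whole strip. In the second case all strips start with multiplicity zero. At the square in question, $a^{-}=b^{-}=0$, $a^{+}+b^{+}=1$ and $k\in\{0,1\}$. These are the four arm bigons of that square. This proves the claim.

\medskip
\textbf{Step 5: Computing in the new diagram}
\medskip

Let $\nu'$ give mass $2$ to each of $w_{2},\ldots,w_{n}$, and distribute a further mass $2$ among the outer regions so that each receives a positive amount. This is a weight for $(\bg,f\bg')$. So is $\nu_{\varepsilon}=(1-\varepsilon)\nu+\varepsilon\nu'$, for $0<\varepsilon<1$. Put $t'=(1-\varepsilon)t<1$.

Let $\phi$ be a Whitney disc of $(\bg,f\bg')$ with non-negative domain, $\mu(\phi)=1$ and $\nu_{\varepsilon}(\phi)\leq t'$. Forget the curves inside $Q$, and give all of $Q$ the multiplicity at $w_{2}$. This yields a non-negative domain $P$ for $(\gamma_{1},f\gamma'_{1})$. If $P\neq0$, the claim shows that $\bz$ already contributes mass at least $t'$. Then $n_{\bz}(P)=1$ and $P$ misses $w_{2}$ and the outer regions, so $P$ is an arm bigon. Also $\phi$ misses $E_{j}\cap E'_{j}$ for $j\geq2$, as this region has mass $2$. Hence $\phi$ is a disjoint union of $P$ and thin bigons. Since $\mu(\phi)=1$, it is one arm bigon or one thin bigon.

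By (H1), the two thin bigons for each $j$ cancel in the differential. Therefore $\partial=\partial_{1}+\partial_{2}$, where $\partial_{1}$ counts arm bigons and changes $\gr_{\nu_{\varepsilon}}$ by exactly $t'-1$, while each term of $\partial_{2}$ changes it by more than $t'-1$.

Call a generator {\it central} if its first coordinate is a vertex of $Q$. Under $\partial_{1}$ the complex is the direct sum of the span of the central generators and of four-dimensional complexes, one for each crossing square and each choice of the other coordinates. At a square, the two arm bigons along one strip are nested, so they run in the same direction. Each four-dimensional summand is thus the tensor product of two copies of the complex $\F\stackrel{\cong}{\to}\F$, and is acyclic.

Let $\zeta$ be a cycle realizing $\ell=\ell_{\nu_{\varepsilon}}(\bg,f\bg')$, and let $\zeta_{0}$ be its part of degree $\ell$. Then $\partial_{1}\zeta_{0}=0$. If no central generator had degree $\ell$, we could write $\zeta_{0}=\partial_{1}\eta$ with $\eta$ homogeneous. All terms of $\zeta+\partial\eta$ would then have degree greater than $\ell$, a contradiction. So $\ell$ is the degree of a central generator.

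Any central generator is connected to $\by_{0}$ by at most $s$ arm bigons and $n-2$ thin bigons, each changing the degree by at most $1$. Hence $|\ell|\leq s+n-2$. The complex does not depend on $\varepsilon$, and the degrees of its finitely many generators vary continuously. Letting $\varepsilon\to0$, we get $|\ell_{\nu}(\bg,f\bg')|\leq s+n-2$. Together with (\ref{eq:step1}) and (\ref{eq:step3}), this proves the lemma.
\end{proof}

The next lemma supplies the stars.

\begin{lem}\label{lem:star}
In case (A) of proposition \ref{prop:nt}, let $1\leq s\leq r$, let $Z$ be any set of $s$ punctures, and fix a sign. There are $s$-stars with puncture set $Z$ whose arms have ends arbitrarily close to $\xi_{1}^{\pm},\ldots,\xi_{s}^{\pm}$.
\end{lem}

\begin{proof}
Let $\rho_{1},\ldots,\rho_{s}$ be the corresponding separatrices. Choose disjoint arcs $\tau_{z}$, for $z\in Z$, which start at $z$, leave the hole of $z$, and finish with a short segment transverse to the foliation. Given long initial segments of the rays, shorten the last segment of each $\tau_{z}$ so that it misses them.

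Now grow the rays one at a time. When a ray meets some $\tau_{z}$, stop it there and delete the part of $\tau_{z}$ beyond the meeting point. If another ray had been stopped on $\tau_{z}$, that ray becomes free to grow again. While a ray is growing, some $\tau_{z}$ has not yet been met by any ray. Every ray meets every $\tau_{z}$ in finite time, so the lengths of the grown rays stay bounded. Bounded segments meet the $\tau_{z}$ finitely often, so the process terminates, with the rays stopped on different arcs. Following each ray and then its $\tau_{z}$ back to $z$ gives an $s$-star.

As the initial segments grow longer, the turning point of the lifted $i$-th arm tends to $\xi_{i}^{\pm}$. The rest of that arm lies in a lift of one of the original arcs $\tau_{z}$. In the disc model, the Euclidean diameters of these lifts tend to zero. So the end of the arm tends to $\xi_{i}^{\pm}$.
\end{proof}

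\begin{proof}[Proof of theorem \ref{thm:four}]
We show that $c_{s}(\beta)=sc(\beta)$. For $s=1$ this is proposition \ref{prop:ups}(3), so let $s\geq2$. Since $c_{s}(\beta_{*})=M(c_{s}(\beta)-sc(\beta))$, we must prove that $c_{s}(\beta_{*})=0$.

In case (P), there is at least one orbit of $q$ holes. A hole in such an orbit contains at most $n/q\leq n/2\leq n-s$ punctures. An invariant hole contains at most $n-q\leq n-s$. As $\beta_{*}$ is a product of commuting braids supported in the holes, proposition \ref{prop:ups}(1),(2) give $c_{s}(\beta_{*})=0$.

In case (A), we have $s\leq q\leq r$ and $2s\leq n$. By lemma \ref{lem:star}, there are $s$-stars $A,A'$ with disjoint puncture sets, whose ends are close to $\xi_{1}^{-},\ldots,\xi_{s}^{-}$ and $\xi_{1}^{+},\ldots,\xi_{s}^{+}$ respectively. After sliding their feet along $\partial D$, they alternate. The points $\xi_{i}^{+}$ are attracting, so $A$ and $\beta_{*}^{N}(A')$ alternate for all $N\geq0$. Apply lemma \ref{lem:key} to $f=\beta_{*}^{N}$, divide by $N$, and let $N\to\infty$. We obtain $\widetilde{\Upsilon}_{\beta_{*}}(t)=-\frac t2e(\beta_{*})$, that is, $c_{s}(\beta_{*})=0$.
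\end{proof}

\begin{proof}[Proof of corollary \ref{c2}]
We may assume that $c=c(\beta)\geq0$. We have $\|\beta\|=2g_{4}(K)+n-1\geq2$, and we must show that $c\leq\|\beta\|-1$.

First suppose that $c$ is not an integer. If $n\geq4$, theorem \ref{thm:four} with $s=2$ gives $c\leq\frac12\|\beta\|\leq\|\beta\|-1$. If $n=3$, we are in case (P) and every hole contains one puncture. Then $\beta_{*}=1$, so $6c=e(\beta)\leq\|\beta\|$, which again suffices.

Now suppose that $c$ is an integer. Case (P) would make every hole invariant, which is impossible for a knot. So we are in case (A), and $\Delta^{-2c}\beta$ increases every point of $I=(\xi_{1}^{-},\xi_{1}^{+})$, because its power $\beta_{*}$ does.

The orbit $B_{n}x_{0}$ meets $I$. Suppose it does not. By lemma \ref{lem:star} with $s=1$, there are points $f(x_{0})\leq\xi_{1}^{-}$ and $f'(x_{0})\geq\xi_{1}^{+}$ arbitrarily close to the endpoints of $I$. By proposition \ref{prop:order}(2), $f^{-1}f'$ has a $\sigma_{1}$-positive word. Reading this word letter by letter, we find a braid $h$ with
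\[ f(x_{0})\leq h(x_{0})\leq\xi_{1}^{-}<\xi_{1}^{+}\leq h\sigma_{1}(x_{0})\leq f'(x_{0}). \]
The geodesic arcs from the base point with ends $h(x_{0})$ and $h\sigma_{1}(x_{0})$ have disjoint interiors, because those with ends $x_{0}$ and $\sigma_{1}(x_{0})$ do. But the geodesic rays with ends $\xi_{1}^{\pm}$ cross transversely, and so do all sufficiently close geodesics. This is a contradiction.

It follows that a conjugate of $\Delta^{-2c}\beta$ is $\sigma_{1}$-positive. Conjugating $\beta$, we may write $\Delta^{-2c}\beta$ as a word which begins with $\sigma_{1}$ and has no $\sigma_{1}^{-1}$. Then $\delta^{-1}\Delta^{-2c}\beta$ also has a word without $\sigma_{1}^{-1}$, so $c(\delta^{-1}\beta)\geq c$. Consider
\[ \beta'=\Delta^{2}(\delta^{-1}\beta)^{n}=(\delta^{n-1}\beta\delta^{1-n})\cdots(\delta\beta\delta^{-1})\beta. \]
By the first expression, $c(\beta')\geq nc+1$. By the second, $\|\beta'\|\leq n\|\beta\|$. Feller's inequality in (\ref{eq:known}) gives $nc+1\leq n\|\beta\|$. Since $c$ and $\|\beta\|$ are integers, $c\leq\|\beta\|-1$.
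\end{proof}

We end with two extensions. First, in case (A) the proof of theorem \ref{thm:four} uses only $s\leq\min\{r,n/2\}$, so the denominator $q$ may be replaced by the number of prongs $r$. Second, the inequalities for the floor use only parts (1) and (3) of proposition \ref{prop:order}, which hold for every Thurston-type ordering \cite{sw}. Hence the inequalities in theorem \ref{thm:three} and corollaries \ref{c1} and \ref{c2} hold for the floor of any such ordering.

\begin{thebibliography}{CHMSS}
\bibitem[BVV]{bvv} J. Baldwin, D. S. Vela-Vick, V. V\'ertesi, {\em On the equivalence of Legendrian and transverse invariants in knot Floer homology,} Geom. Topol. \textbf{17} (2013), 925--974.
\bibitem[BF]{bf} J. Birman, E. Finkelstein, {\em Studying surfaces via closed braids,} J. Knot Theory Ramifications \textbf{7} (1998), 267--334.
\bibitem[CB]{cb} A. Casson, S. Bleiler, {\em Automorphisms of surfaces after Nielsen and Thurston,} Cambridge Univ. Press, 1988.
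\bibitem[CHMSS]{chmss} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini, I. Smith, {\em Quantitative Heegaard Floer cohomology and the Calabi invariant,} Forum Math. Pi \textbf{10} (2022).
\bibitem[DDRW]{ddrw} P. Dehornoy, I. Dynnikov, D. Rolfsen, B. Wiest, {\em Ordering braids,} Math. Surveys Monogr. \textbf{148}, Amer. Math. Soc., 2008.
\bibitem[EP]{ep} M. Entov, L. Polterovich, {\em Calabi quasimorphism and quantum homology,} Int. Math. Res. Not. (2003), 1635--1676.
\bibitem[Fe]{fe} P. Feller, {\em The slice-Bennequin inequality for the fractional Dehn twist coefficient,} arXiv:2204.05288.
\bibitem[FH]{fh} P. Feller, D. Hubbard, {\em Braids with as many full twists as strands realize the braid index,} J. Topol. \textbf{12} (2019), 1069--1092.
\bibitem[FK]{fk} P. Feller, D. Krcatovich, {\em On cobordisms between knots, braid index, and the Upsilon-invariant,} Math. Ann. \textbf{369} (2017), 301--329.
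\bibitem[HKM]{hkm} K. Honda, W. Kazez, G. Mati\'c, {\em Right-veering diffeomorphisms of compact surfaces with boundary,} Invent. Math. \textbf{169} (2007), 427--449.
\bibitem[H+]{h} D. Hubbard, K. Kawamuro, F. C. Kose, G. Martin, O. Plamenevskaya, K. Raoux, L. Truong, H. Turner, {\em Braids, fibered knots, and concordance questions,} arXiv:2004.07445.
\bibitem[I]{i} T. Ito, {\em Braid ordering and knot genus,} arXiv:0805.2042.
\bibitem[IK1]{ik1} T. Ito, K. Kawamuro, {\em Open book foliation,} Geom. Topol. \textbf{18} (2014), 1581--1634.
\bibitem[IK2]{ik2} T. Ito, K. Kawamuro, {\em Essential open book foliations and fractional Dehn twist coefficient,} Geom. Dedicata \textbf{187} (2017), 17--67.
\bibitem[Li]{li} R. Lipshitz, {\em A cylindrical reformulation of Heegaard Floer homology,} Geom. Topol. \textbf{10} (2006), 955--1096.
\bibitem[Ma]{ma} A. Malyutin, {\em Twist number of (closed) braids,} St. Petersburg Math. J. \textbf{16} (2005), 791--813.
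\bibitem[OSS]{oss} P. Ozsv\'ath, A. Stipsicz, Z. Szab\'o, {\em Concordance homomorphisms from knot Floer homology,} Adv. Math. \textbf{315} (2017), 366--426.
\bibitem[OS]{os} P. Ozsv\'ath, Z. Szab\'o, {\em Holomorphic disks, link invariants and the multi-variable Alexander polynomial,} Algebr. Geom. Topol. \textbf{8} (2008), 615--692.
\bibitem[OST]{ost} P. Ozsv\'ath, Z. Szab\'o, D. Thurston, {\em Legendrian knots, transverse knots and combinatorial Floer homology,} Geom. Topol. \textbf{12} (2008), 941--980.
\bibitem[PS]{ps} L. Polterovich, E. Shelukhin, {\em Lagrangian configurations and Hamiltonian maps,} Compos. Math. \textbf{159} (2023).
\bibitem[Ru]{ru} L. Rudolph, {\em Quasipositivity as an obstruction to sliceness,} Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.
\bibitem[SW]{sw} H. Short, B. Wiest, {\em Orderings of mapping class groups after Thurston,} Enseign. Math. \textbf{46} (2000), 279--312.
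\bibitem[SRS]{srs} V. de Silva, J. Robbin, D. Salamon, {\em Combinatorial Floer homology,} Mem. Amer. Math. Soc. \textbf{230} (2014).
\bibitem[Z1]{z1} I. Zemke, {\em Graph cobordisms and Heegaard Floer homology,} arXiv:1512.01184.
\bibitem[Z2]{z2} I. Zemke, {\em Quasi-stabilization and basepoint moving maps in link Floer homology,} arXiv:1604.04316.
\end{thebibliography}
\end{document}
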